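# The exact homological stability range for Iwahori–Hecke algebras of type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moselle proved that the homology of the Iwahori–Hecke algebras of type $B_n$ is stable in degrees $2d\le n-1$. We determine the exact stable range over every field, for every $n$ and every choice of the two parameters. Its slope is $2-\frac2\ell-\frac2{\ell p}$, where $\ell$ is the quantum characteristic and $p$ is the characteristic. We also prove stability with this slope for every family of Coxeter diagrams with a growing tail of type $A$. Over an arbitrary commutative ring, the range is governed by the residue fields. This answers a question of Hepworth.

## 1. Introduction

Let $R$ be a nonzero commutative ring and $(W,S)$ a Coxeter system with $S$ finite. Choose parameters $q_s\in R^\times$ that agree on conjugate generators. The Hecke algebra is generated by elements $T_s$, subject to the braid relations and $(T_s-q_s)(T_s+1)=0$. It has two characters, $\mathbf 1:T_s\mapsto q_s$ and $\varepsilon:T_s\mapsto-1$. For $J\subseteq S$, let $\mathcal H_J$ be the parabolic subalgebra, and write

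$$H_d(J;\psi)=\operatorname{Tor}^{\mathcal H_J}_d(\mathbf 1,\psi),\qquad H_d(J)=H_d(J;\mathbf 1).$$

Let $A_n=\{s_1,\dots,s_{n-1}\}$ be the Coxeter generators of $\mathfrak S_n$, with common parameter $q$. The subscript counts letters, so $A_0=A_1=\emptyset$.

A *family* is a sequence of Coxeter generating sets $S_n=Z\sqcup A_n$, where $Z$ is a fixed finite set commuting with $s_2,s_3,\dots$. The Coxeter matrix on $Z\cup\{s_1\}$ is arbitrary. Types $A,B,D$ and the series $E_n$ are examples. Type $A$ is $Z=\emptyset$. In type $B$, we have $Z=\{s_0\}$ and $s_0s_1$ has order $4$. We then write $B_n=S_n$ for $n\ge1$, $B_0=\emptyset$, and $Q=q_{s_0}$.

We study the stabilisation maps

$$\mathrm{st}_{n,d}:H_d(S_{n-1})\longrightarrow H_d(S_n),\qquad n\ge2 .$$

### Previous results

* Hepworth [H2] proved that in type $A$, over any $R$, the map $\mathrm{st}_{n,d}$ is bijective for $2d\le n-1$. He asked whether this extends to other families. He had proved it for the group algebras of all families in [H1].
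* Moselle [Mo] proved the same range in type $B$ with $Q=q$.
* Benson, Erdmann and Mikaelian [BEM] computed the cohomology in characteristic zero in type $A$, and in types $B$ and $D$ at roots of unity of odd order.
* For $q=1$, Nakaoka's calculations [N1, N2] determine the homology over fields in type $A$. Type $B$ then follows from the wreath product formula.
* Jansen and Miller [JM] give a criterion for slope $1$ stability and announce an application to certain Hecke algebras.

### New results

Put $[n]=1+q+\dots+q^{n-1}$. For a field $k$ and $q\in k^\times$, let $\ell\ge2$ be least with $[\ell]=0$, or $\ell=\infty$ if there is no such integer. Let $p$ be the characteristic of $k$, with $p=\infty$ in characteristic zero. Define

$$\nu_a(n)=\lfloor n/a\rfloor+\lceil n/a\rceil,\qquad \nu_\infty(n)=\min(n,1),\qquad\lfloor n/\infty\rfloor=0,$$

and

$$g(n)=g_k(n)=2n-\nu_\ell(n)-\nu_p\bigl(\lfloor n/\ell\rfloor\bigr).$$

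**Theorem A (type $B$).** *Let $k$ be any field, let $q,Q\in k^\times$, and let $n\ge2$.*

1. *If $[n](1+Qq^{n-1})\ne0$, then $\mathrm{st}_{n,d}$ is bijective for all $d$.*
2. *If $[n](1+Qq^{n-1})=0$, then $\mathrm{st}_{n,d}$ is bijective for $d<g(n)$ and is not surjective for $d=g(n)$.*

**Theorem B (all families and rings).** *For any family over any $R$, let $g_R(n)$ be the minimum of $g_{R/\mathfrak m}(n)$ over the maximal ideals $\mathfrak m$. Then $\mathrm{st}_{n,d}$ is surjective for $d<g_R(n)$ and bijective for $d<g_R(n)-1$. It is also bijective whenever $2d\le n-1$.*

Both rest on the following result, which is new in positive characteristic when $q\neq1$.

**Theorem C (type $A$).** *Over any field, $\mathrm{st}_{n,d}$ is injective for all $d$. If $[n]\ne0$, it is always surjective. If $[n]=0$, the least degree in which it is not surjective is $g(n)$.*

The slope $2-\frac2\ell-\frac2{\ell p}$ of $g$ equals $\frac12$ only for $\ell=p=2$. It exceeds $1$ unless $\ell=2$ or $(\ell,p)=(3,2)$. For example, take $k=\mathbb C$, $Q=q=\sqrt{-1}$ and $n=100$. Moselle's theorem gives bijectivity for $d\le49$. Theorem A gives bijectivity for $d\le148$ and failure at $d=149$.

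Theorem B contains Moselle's theorem and answers Hepworth's question. We claim exactness of the range only in Theorems A and C.

### Method

We filter the bar complex by parabolic subalgebras, which reduces Theorem B to type $A$. There we apply one spectral sequence twice, first from trivial to sign coefficients and then back. The last degree in type $B$ is settled using the central element $T_{w_0}$.

The Hecke analogue of the Coxeter complex goes back to Deodhar [De]; see also [Ma]. Lemma 4.2 adapts Dold's transfer argument [Do]. The strategy is influenced by the cellular approach to stability [GKRW, RW1] and by Randal-Williams's stability Hopf algebras [RW2], although we use neither theory. Hepworth's type $A$ theorem, stated above, is used only for the last sentence of Theorem B. Standard facts about the basis $T_w$ and minimal coset representatives are in [GP, §§2.1, 4.4].

## 2. Decomposing the bar complex

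In this section $R$ is arbitrary. Let $\psi$ be one of $\mathbf 1,\varepsilon$, and let $\psi^*$ be the other.

Let $C_\psi(J)$ be the normalised bar complex computing $H_*(J;\psi)$. It has basis $[T_{w_1}|\cdots|T_{w_d}]$ with $1\ne w_i\in W_J$. The *support* of a basis element is the smallest $I$ such that all $w_i\in W_I$. The differential does not enlarge supports. For $I\subseteq J$, put

$$C_\psi[I,J]=C_\psi(J)\Big/\sum_{s\in I}C_\psi(J\setminus s),\qquad N_\psi(J)=C_\psi[J,J].$$

The complex $C_\psi[I,J]$ is free on the basis elements with support between $I$ and $J$. For $s\in J\setminus I$ there is an exact sequence

$$0\to C_\psi[I,J\setminus s]\to C_\psi[I,J]\to C_\psi[I\cup s,J]\to0. \tag{2.1}$$

If $J$ and $J'$ are disjoint and commute, the shuffle map gives a quasi-isomorphism

$$C_\psi[I,J]\otimes C_\psi[I',J']\longrightarrow C_\psi[I\cup I',J\cup J']. \tag{2.2}$$

For $I=I'=\emptyset$ this is the Eilenberg–Zilber theorem. The general case follows by induction from (2.1).

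Fix $J$ and put $M_I=\mathcal H_J\otimes_{\mathcal H_I}\psi$ for $I\subseteq J$. The natural surjections $M_I\to M_{I'}$, for $I\subseteq I'$, form a commutative cube. Let $K^J$ be its total complex, with $M_I$ in degree $|J\setminus I|$.

**Lemma 2.1.** *If $W_J$ is infinite, then $K^J$ and $N_\psi(J)$ are acyclic. If $W_J$ is finite, the homology of $K^J$ is $\psi^*$, concentrated in degree $|J|$. It is generated by a cycle in which the longest basis element $T_{w_0}$ has unit coefficient. Moreover,*

$$H_d(N_\psi(J))\cong H_{d-|J|}(J;\psi^*).$$

*Proof.* The module $M_I$ has basis $T_w\otimes1$, where $w$ has no right descent in $I$. Filter $K^J$ by the length of $w$. In the associated graded complex, the summand for $w$ is the total complex of a cube of identity maps. This cube is indexed by the subsets of $J$ containing no right descent of $w$. The summand is acyclic unless every element of $J$ is a descent, that is, unless $W_J$ is finite and $w=w_0$.

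In the finite case the homology is therefore free of rank one and is detected by the coefficient of $T_{w_0}$. Consider

$$\sum_{w\in W_J}(-1)^{\operatorname{len}(w)}\psi(T_w)^{-1}T_w.$$

For each $s\in J$, this element is divisible on either side by $T_s-\psi(T_s)$. So it is a cycle, and it spans a copy of $\psi^*$.

By (2.1), $N_\psi(J)$ is quasi-isomorphic to the total complex of the cube $(C_\psi(I))_{I\subseteq J}$. By Shapiro's lemma, this computes $\mathbf 1\otimes^{\mathbb L}_{\mathcal H_J}K^J$. ∎

For finite $W_J$, the projection $C_{\mathbf 1}(J)\to N_{\mathbf 1}(J)$ thus defines a map

$$e_J:H_d(J)\to H_{d-|J|}(J;\varepsilon).$$

Equivalently, $e_J$ is induced by the inclusion $\mathbf 1=K^J_0\subseteq K^J$. For disjoint commuting sets we have $K^{J\cup J'}\cong K^J\otimes K^{J'}$. Hence $e_{J\cup J'}(u\otimes u')=\pm e_Ju\otimes e_{J'}u'$.

For finite $W_I$, put $\pi_I=\sum_{w\in W_I}\mathbf 1(T_w)$. If $\pi_I$ is a unit, the idempotent $\pi_I^{-1}\sum_{w\in W_I} T_w$ shows that $\mathbf 1$ is projective over $\mathcal H_I$.

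**Lemma 2.2.** *Suppose that $J\neq\emptyset$, that $W_J$ is finite, and that $\pi_I$ is a unit for every $I\subsetneq J$. Then $e_J$ is surjective.*

*Proof.* For every proper $I$, the inclusion $R=C_{\mathbf 1}(\emptyset)\to C_{\mathbf 1}(I)$ is a quasi-isomorphism. Hence $N_{\mathbf 1}(I)$ is acyclic for $\emptyset\ne I\subsetneq J$. So $C_{\mathbf 1}(J)/R\to N_{\mathbf 1}(J)$ is a quasi-isomorphism. Finally, $R$ is a direct summand of the complex $C_{\mathbf 1}(J)$. ∎

Now fix a family and put

$$\mathrm{Rel}_n=C_{\mathbf 1}(S_n)/C_{\mathbf 1}(S_{n-1}).$$

Write $L_n$ for this complex in type $A$, and set $L_0=R$ and $L_1=0$.

**Lemma 2.3.** *The complex $C_\psi(S_n)$ has a finite filtration whose first term is $C_\psi(A_n)$. Its other quotients, in order of increasing $b$, are quasi-isomorphic to*

$$N_\psi(Y\cup A_b)\otimes C_\psi(A_{n-b}),\qquad \emptyset\ne Y\subseteq Z,\quad 1\le b\le n.$$

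*The induced filtration of $\mathrm{Rel}_n$ has corresponding quotients $L_n$ and $N_{\mathbf 1}(Y\cup A_b)\otimes L_{n-b}$.*

*Proof.* To a support $I$ meeting $Z$, assign $Y=I\cap Z$ and the largest $b\le n$ with $A_b\subseteq I$. Adjoin basis elements to $C_\psi(A_n)$ in lexicographic order of $(b,|Y|)$, one pair $(Y,b)$ at a time. Each stage is a subcomplex.

The supports assigned to $(Y,b)$ are the unions of $Y\cup A_b$ with a subset of $\{s_{b+1},\dots,s_{n-1}\}$. The latter set is a copy of $A_{n-b}$ commuting with $Y\cup A_b$, so (2.2) applies. For $\mathrm{Rel}_n$, impose the additional condition $s_{n-1}\in I$. ∎

Say that a homology class of a filtration quotient of $\mathrm{Rel}_n$ *lifts* if it is represented by a cycle in the corresponding stage of $C_{\mathbf 1}(S_n)$. We use two observations.

**(L1)** A product class lifts if its factors come from $H_*(Y\cup A_b)$ and $H_*(A_{n-b})$. Indeed, take the shuffle product of representing cycles.

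**(L2)** Let $F\subseteq\mathrm{Rel}_n$ be a stage of the filtration, possibly zero. Suppose that all degree $d$ classes of all quotients above $F$ lift. Then $H_d(S_n)\to H_d(\mathrm{Rel}_n/F)$ is surjective, by successively subtracting lifts. For $F=0$, this says that $\mathrm{st}_{n,d-1}$ is injective.

## 3. Transfers and a spectral sequence

In Sections 3 and 4, $R=k$ is a field and all Coxeter groups are finite.

### 3.1 Transfers

Put $t_s=T_s$ if $\psi=\mathbf 1$, and $t_s=-q_s^{-1}T_s$ if $\psi=\varepsilon$. These elements satisfy the braid relations and $(t_s+1)(t_s-\psi(t_s))=0$. Define $t_w$ using reduced words, and put $\tau_I=\sum_{w\in W_I}t_w$. Then $M_I\cong\mathcal H_J\tau_I$.

For $I'\subseteq I$, the inclusion $\mathcal H_J\tau_I\subseteq\mathcal H_J\tau_{I'}$ induces the *transfer*

$$\operatorname{tr}^I_{I'}:H_*(I;\psi)\to H_*(I';\psi).$$

The underlying map $M_I\to M_{I'}$ sends $1\otimes1$ to $\sum_w t_w\otimes1$, where $w$ runs over the minimal representatives of $W_I/W_{I'}$. Write $\operatorname{cor}^I_{I'}$ for the map on homology induced by $\mathcal H_{I'}\subseteq\mathcal H_I$. Then

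$$\operatorname{cor}^I_{I'}\operatorname{tr}^I_{I'}=\sum_w\psi(t_w). \tag{3.1}$$

For arbitrary $I,I'\subseteq J$ there is a Mackey formula

$$\operatorname{tr}^J_{I'}\operatorname{cor}^J_I=\sum_\delta\mathbf 1(t_\delta)\,\operatorname{cor}^{I'}_{\delta^{-1}I_\delta\delta}\circ\,\delta_*\circ\operatorname{tr}^I_{I_\delta}. \tag{3.2}$$

Here $\delta$ runs over the minimal representatives of $W_I\backslash W_J/W_{I'}$, and $I_\delta=I\cap\delta I'\delta^{-1}$. The map $\delta_*$ is induced by the algebra isomorphism $T_s\mapsto T_{\delta^{-1}s\delta}$.

To prove (3.2), recall that each minimal representative of $W_J/W_{I'}$ is uniquely a product $u\delta$, with lengths adding, where $u$ is a minimal representative of $W_I/W_{I_\delta}$ [GP, 2.1.9]. Thus $M_I\to M_J\to M_{I'}$ is the sum of the composites

$$M_I\to M_{I_\delta}\to M_{\delta^{-1}I_\delta\delta}\to M_{I'},$$

whose middle maps are $a\otimes1\mapsto at_\delta\otimes1$. Take a free resolution of the right $\mathcal H_J$-module $\mathbf 1$. Right multiplication by $t_\delta$ on this resolution is semilinear over the algebra isomorphism above, and it lifts the scalar $\mathbf 1(t_\delta)$. So the middle map induces $\mathbf 1(t_\delta)\delta_*$.

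### 3.2 The spectral sequence

Let $X^J$ be the total complex of the cube of inclusions between the ideals $\mathcal H_J\tau_I$, with $\mathcal H_J\tau_I$ in degree $|I|$.

Filter each ideal by length in $\mathcal H_J$. The leading terms occurring in $\mathcal H_J\tau_I$ are the $t_w$ whose right descent set contains $I$. Hence the associated graded summand for $w$ is acyclic unless $w=1$. It follows that $X^J$ is a resolution of

$$\mathcal H_J\Big/\sum_s\mathcal H_J(1+t_s)=\psi^*.$$

Let $\mathcal X(J)$ be the total bar complex computing $\mathbf 1\otimes^{\mathbb L}_{\mathcal H_J}X^J$, filtered by $|I|$. We obtain a first-quadrant spectral sequence

$$E^1_{i,d}=\bigoplus_{I\subseteq J,\ |I|=i}H_d(I;\psi)\ \Longrightarrow\ H_{i+d}(J;\psi^*). \tag{3.3}$$

The differential $d^1$ is the alternating sum of transfers, and $d^r$ has bidegree $(-r,r-1)$.

For disjoint commuting $J_1,J_2\subseteq J$, multiplication gives a chain map $X^{J_1}\otimes X^{J_2}\to X^J$ covering the identity of $\psi^*$. Together with shuffles, it gives a filtered map $\mathcal X(J_1)\otimes\mathcal X(J_2)\to\mathcal X(J)$. Thus (3.3) is compatible with products.

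### 3.3 The form it takes in type A

Put $U^\psi_{n,d}=H_d(A_n;\psi)$. We call $n$ the *weight* and $d$ the *degree*; a single subscript denotes weight. Corestriction and transfer for the subgroups $\mathfrak S_a\times\mathfrak S_b\subseteq\mathfrak S_{a+b}$ give $U^\psi$ an associative product and a coassociative coproduct $\Delta$.

In (3.2), each double coset representative exchanges two adjacent blocks of letters. Its length is the product of their sizes. Writing $\Delta u=\sum u'\otimes u''$, we get

$$\Delta(uv)=\sum(-1)^{\deg u''\deg v'}\,\zeta^{\operatorname{wt}u''\operatorname{wt}v'}\,u'v'\otimes u''v'', \tag{3.4}$$

where $\zeta=q$ for $\psi=\mathbf 1$, and $\zeta=-1$ for $\psi=\varepsilon$.

Let $\Lambda^\psi$ be the bigraded algebra dual to $(U^\psi,\Delta)$. Subsets $I\subseteq A_n$ correspond to compositions of $n$ with $j=n-|I|$ parts. Up to the usual signs, $(E^1,d^1)$ is therefore the cobar complex of $U^\psi$, with its concatenation product. So (3.3) becomes

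$$E^2=\operatorname{Ext}^{j,n,d}_{\Lambda^\psi}(k,k)\ \Longrightarrow\ U^{\psi^*}_{n,\;n+d-j}. \tag{3.5}$$

We call $d$ the *row* and $n+d-j$ the *total degree*. The differential $d^r$ lowers total degree by $1$ and raises the row by $r-1$.

We also need a version for mapping cones. Suppose that a cycle of $\mathcal X(A_a)$ has as its leading term a cobar cocycle $\theta$ in row zero. Right multiplication by this cycle is a filtered map, after shifting the source. Filter its cone by shifting the filtration of the source one step further. The resulting $E^1$ page is the cone of right multiplication by $\theta$ on the cobar complex. Denote its cohomology by $\operatorname{Ext}_{\Lambda^\psi}/\!\!/\theta$. We trigrade it so that the map from $\operatorname{Ext}_{\Lambda^\psi}(k,k)$ preserves tridegrees. Rows and total degrees then behave as in (3.5).

**Lemma 3.1.** *Let $\Lambda$ be a nonnegatively bigraded algebra, finite-dimensional in each bidegree and equal to $k$ in weight zero. Suppose that $\Lambda$ is free as a left module over a bigraded subalgebra $D$, with basis consisting of $1$ and elements of bidegrees $(n_\alpha,d_\alpha)$. Let $G$ be the set of nonempty finite sums of triples $(1,n_\alpha,d_\alpha)$.*

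*Let $\mathcal E_\Lambda\to\mathcal E_D$ be the restriction map, either on $\operatorname{Ext}(k,k)$ or on $\operatorname{Ext}/\!\!/\theta$. Let $\mathcal S$ be the set of tridegrees in which $\mathcal E_D\ne0$. Then the kernel is supported in $\mathcal S+G$, and the cokernel is supported in $\mathcal S+G-(1,0,0)$.*

*For $\operatorname{Ext}(k,k)$, freeness as a right module also suffices.*

*Proof.* For a right $\Lambda$-module $V$, consider the dual bar complex computing $\operatorname{Ext}_\Lambda(V,k)$. Let $\mathcal E(V)$ be its cohomology or, in the second case, that of the cone of right multiplication by $\theta$ on it.

Take $V=k\otimes_D\Lambda$, and let $V_+$ be its positive-weight part. Freeness gives $\mathcal E(V)=\mathcal E_D$. We therefore have exact sequences

$$\mathcal E^{j-1}(V_+)\to\mathcal E^j_\Lambda\to\mathcal E^j_D\to\mathcal E^j(V_+).$$

The weight filtration of $V_+$ has trivial modules as quotients. So $\mathcal E(V_+)$ is supported in translates of the support of $\mathcal E_\Lambda$ by the triples $(0,n_\alpha,d_\alpha)$. Since $n_\alpha>0$, induction on weight shows that $\mathcal E_\Lambda$ is supported in $\mathcal S\cup(\mathcal S+G)$. Both assertions follow. For the last sentence, pass to opposite algebras. ∎

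## 4. Type A

Put $h(n)=n-\nu_\ell(n)$.

If $\ell=\infty$, then $\mathbf 1$ is projective over every $\mathcal H_{A_n}$. Hence $U^{\mathbf 1}_n=k$ for all $n$, and $U^\varepsilon_n=0$ for $n\ge2$. Theorem C is then immediate. For the rest of this section, assume $\ell<\infty$.

Let $\sigma$ be the generator of $U^\psi_{1,0}$, and let $x\in\Lambda^\psi_{1,0}$ be its dual. Stabilisation is right multiplication by $\sigma$. The transfer $\partial:U^\psi_n\to U^\psi_{n-1}$ is dual to right multiplication by $x$.

Put $[n]_\psi=\sum_{i<n}\psi(t_{s_1})^i$, noting that $\psi(t_{s_1})=q^{\pm1}$. By (3.1) and (3.4),

$$(\partial u)\sigma=[n]_\psi\,u,\qquad \partial(u\sigma)=(1+\zeta[n]_\psi)\,u\qquad(u\in U^\psi_n).$$

Together with the symmetry of the diagram, this gives the following.

**(4.1)** Left and right multiplication by $\sigma$ on $U^\psi$, and by $x$ on $\Lambda^\psi$, are bijections from weight $n-1$ to weight $n$ in two cases: when $\psi=\mathbf 1$ and $\ell\nmid n$, and when $\psi=\varepsilon$ and $n\equiv1\pmod\ell$.

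### 4.1 Sign coefficients

**Proposition 4.1.** *There is a class $\varphi\in U^\varepsilon_{\ell,\ell-2}$ with the following properties.*

1. *The quotient $U^\varepsilon/U^\varepsilon\varphi$ is concentrated in weights $\ell m$ and $\ell m+1$, and there in degrees at least $(\ell-1)m$.*
2. *The group $U^\varepsilon_n$ vanishes unless $n=\ell m$ or $\ell m+1$. In these cases its lowest nonzero degree is $h(n)=(\ell-2)m$. In that degree it has basis $\varphi^m$ or $\varphi^m\sigma$, respectively.*
3. *$U^\varepsilon_{\ell,\ell-1}\ne0$.*

*Proof.* Use (3.5) with $\psi=\mathbf 1$, and write $\Lambda=\Lambda^{\mathbf 1}$. Since $\langle x^a,\sigma^a\rangle=[1][2]\cdots[a]$, the element $x$ generates a subalgebra $D=k[x]/(x^\ell)$. By (4.1), $\Lambda$ is a free left $D$-module with a basis in weights divisible by $\ell$.

Let $\theta$ be the $2$-cocycle of weight $\ell$ on $D$ given by $\theta(x^a,x^{\ell-a})=1$ for $0<a<\ell$. This is the periodicity class: $\operatorname{Ext}_D(k,k)$ is free over $k[\theta]$ on generators of tridegrees $(0,0,0)$ and $(1,1,0)$.

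The algebras $D$ and $\Lambda$ agree in weights below $\ell$. Products of positive-weight elements into weight $\ell$ vanish. In weight $\ell$, the cobar complex for $\Lambda$ is therefore the direct sum of that for $D$ and a copy of $U^{\mathbf 1}_\ell$ at $j=1$. So $E^2$ consists of $U^{\mathbf 1}_\ell$ at $j=1$ and $k\theta$ at $j=2$, and there are no further differentials. The summand $U^{\mathbf 1}_{\ell,0}$ proves (3). The cocycle $\theta$ is the leading term of a cycle, whose class we call $\varphi$.

The edge map of (3.5) sends $\varphi^m$ to $\theta^m$, which restricts nontrivially to $D$. Thus $\varphi^m\ne0$.

By Lemma 3.1, every tridegree occurring in $\operatorname{Ext}_\Lambda/\!\!/\theta$ has the form

$$(a,a,0)+\sum_i(1,\ell m_i,d_i),\qquad a\in\{0,1\},\quad m_i\ge1,\quad d_i\ge0,$$

where the sum may be empty. With $m=\sum m_i$, the weight is $\ell m+a$. The total degree is at least $\sum(\ell m_i-1)\ge(\ell-1)m$. The same bounds hold for the homology of the cone of multiplication by $\varphi$. This homology contains $U^\varepsilon/U^\varepsilon\varphi$, which proves (1).

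Statement (2) follows by induction on $m$ from (1), the nonvanishing of $\varphi^m$, and (4.1). ∎

By Lemma 2.2, $e_{A_\ell}$ is surjective. Hence

$$\varphi\in\operatorname{im}e_{A_\ell},\qquad U^{\mathbf 1}_{\ell,2\ell-2}\ne0. \tag{4.2}$$

### 4.2 Freeness

Let $(\psi,z)$ be either $(\mathbf 1,\sigma^\ell)$ or $(\varepsilon,\varphi)$. Put

$$U'=\bigoplus_mU^\psi_{\ell m},\qquad\Lambda'=\bigoplus_m\Lambda^\psi_{\ell m},\qquad\overline U{}^\psi=U'/U'z.$$

In both cases $z^m$ is a basis of its bidegree. Let $\gamma_m\in\Lambda'$ be its dual.

**Lemma 4.2.** *Right multiplication by $z$ is injective on $U'$. The $\gamma_m$ span a divided power algebra $\Gamma$. Multiplication $(\overline U{}^\psi)^*\otimes\Gamma\to\Lambda'$ is bijective.*

*Proof.* Every element of $U^\psi_\ell$ is primitive. For $\psi=\mathbf 1$, this was shown in the preceding proof. For $\psi=\varepsilon$, it follows from Proposition 4.1(2) if $\ell>2$, and from $\partial(\sigma^2)=0$ if $\ell=2$.

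In both cases $(-1)^{\deg z}\zeta^{\ell^2}=1$. So (3.4) gives

$$\Delta(z^m)=\sum_j\binom mjz^j\otimes z^{m-j},$$

and $\Gamma$ is a divided power algebra.

Put $\partial_j=(1\otimes\gamma_j)\Delta$ and $\partial_{-1}=0$. Formula (3.4) also gives $\partial_j(uz)=(\partial_ju)z+\partial_{j-1}u$. Hence

$$\Phi:U'\to\overline U{}^\psi\otimes k[z],\qquad u\mapsto\sum_j\overline{\partial_ju}\otimes z^j,$$

is a map of graded right $k[z]$-modules. Its target is free, and it is an isomorphism modulo $z$. By graded Nakayama, $\Phi$ is surjective. It therefore splits, and its kernel vanishes by Nakayama again. This proves the first assertion. The dual of $\Phi$ is the stated multiplication map. ∎

### 4.3 Proof of Theorem C

Lemma 4.2 for $\psi=\mathbf 1$, together with (4.1), shows that stabilisation is injective, and bijective when $\ell\nmid n$. In particular, $H_*(L_{\ell m})=\overline U{}^{\mathbf 1}_{\ell m}$. We must show that the lowest nonzero degree of this group is

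$$g(\ell m)=(2\ell-2)m-\nu_p(m).$$

**Vanishing.** Take $\psi=\varepsilon$ and $\Lambda=\Lambda^\varepsilon$. Use the cone version of (3.5) for multiplication by $\sigma$. It converges to $H_*(L_n)$.

By Proposition 4.1(2) and (4.1), $\Lambda$ is free as a right $\Lambda'$-module on $1,x$. The dual bar complex of the two-dimensional left module $\Lambda\otimes_{\Lambda'}k$ is exactly the cone of right multiplication by the cobar cocycle $\sigma$. By Shapiro's lemma,

$$E^2=\operatorname{Ext}_{\Lambda'}(k,k).$$

We compare this with $\operatorname{Ext}_\Gamma(k,k)$, which lies in tridegrees $(j,\ell m,(\ell-2)m)$. If $p<\infty$, then

$$\Gamma=\bigotimes_{i\ge0}k[\gamma_{p^i}]/(\gamma_{p^i}^p).$$

Additively, its Ext algebra is exterior on classes with $(j,m)=(1,p^i)$, tensored with a polynomial algebra on classes with $(j,m)=(2,p^{i+1})$, for $i\ge0$. Every generator except $(1,1)$ has $p\mid m$ and $j\le2m/p$. Hence

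$$j\le\nu_p(m)\text{ throughout }\operatorname{Ext}_\Gamma(k,k),\text{ and equality occurs whenever }m\equiv0,1\pmod p. \tag{4.3}$$

If $p=\infty$, then $\Gamma=k[\gamma_1]$, and (4.3) holds with the congruence read as $m\in\{0,1\}$.

Apply Lemma 3.1 to $\Gamma\subseteq\Lambda'$. By Lemma 4.2 and Proposition 4.1(1), the set $G$ is generated by triples $(1,\ell m',d')$ with $m'\ge1$ and $d'\ge(\ell-1)m'$. Such a triple has total degree at least

$$(2\ell-1)m'-1\ge(2\ell-2)m'.$$

Since $\nu_p$ is nondecreasing, $E^2$ vanishes in weight $\ell m$ below total degree $g(\ell m)$.

**Nonvanishing for $m\equiv0,1\pmod p$.** Every generator of $G$ has $d'>(\ell-2)m'$. By Lemma 3.1, in weight $\ell m$ the rows $d<(\ell-2)m$ of $E^2$ vanish, and the row $d=(\ell-2)m$ is $\operatorname{Ext}_\Gamma(k,k)$.

By (4.3), this row has a nonzero class of total degree $g(\ell m)$. It is not hit by a differential, because it lies in the lowest row. It supports no differential, because it has the lowest total degree. So it survives.

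**The remaining $m$.** Write $m=m_0+r$, where $m_0\equiv1\pmod p$ and $0<r\le p-2$. If $p=\infty$, take $m_0=1$. Then $\nu_p(m)=\nu_p(m_0)>\nu_p(m_0-1)$.

By (4.2), choose $y\in U^{\mathbf 1}_{\ell,2\ell-2}$ and $\xi\in\Lambda^{\mathbf 1}_{\ell,2\ell-2}$ with $\xi(y)=1$. Put $\partial_\xi=(1\otimes\xi)\Delta$. Since $y$ and $\sigma^\ell$ are primitive, (3.4) gives

$$\partial_\xi(u\sigma^\ell)=(\partial_\xi u)\sigma^\ell,\qquad \partial_\xi(yu)=y\,\partial_\xi u+u.$$

Thus $\partial_\xi$ and left multiplication by $y$ act on $\overline U{}^{\mathbf 1}$.

Choose $0\ne u\in\overline U{}^{\mathbf 1}$ of weight $\ell m_0$ and degree $g(\ell m_0)$. The degree of $\partial_\xi u$ is less than $g(\ell(m_0-1))$, so $\partial_\xi u=0$. Therefore $\partial_\xi^r(y^ru)=r!\,u\ne0$. The nonzero class $y^ru$ has weight $\ell m$ and degree $g(\ell m)$. ∎

## 5. Proof of Theorem B

From now on, when $\ell=\infty$, a multiple $\ell m$ means $0$, with $m=0$.

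### Over a field

We first show that, for $Y\subseteq Z$ and $b\ge1$,

$$H_d(Y\cup A_b;\varepsilon)=0\qquad\text{for }d<h(b). \tag{5.1}$$

Apply Lemma 2.3 with $Y$ in place of $Z$. The first term $C_\varepsilon(A_b)$ satisfies the bound by Section 4. The other quotients are $N_\varepsilon(Y'\cup A_a)\otimes C_\varepsilon(A_{b-a})$, where $|Y'\cup A_a|\ge a$. By Lemma 2.1, their homology lies in degrees at least

$$a+h(b-a)=b-\nu_\ell(b-a)\ge h(b).$$

This proves (5.1).

Now consider a quotient $N_{\mathbf 1}(Y\cup A_b)\otimes L_{n-b}$ of $\mathrm{Rel}_n$. By Theorem C, it is acyclic unless $n-b=\ell m'$. In that case Lemma 2.1, (5.1) and Theorem C place its homology in degrees at least

$$b+h(b)+g(\ell m')=2n-\nu_\ell(n)-\nu_p(m')\ \ge\ g(n). \tag{5.2}$$

Here we used $\nu_\ell(b+\ell m')=\nu_\ell(b)+2m'$. The first term $L_n$ also has no homology below degree $g(n)$. Hence $H_d(\mathrm{Rel}_n)=0$ for $d<g(n)$.

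### Over a ring

Let $C\subseteq\mathrm{Rel}_n$ be spanned by the basis elements whose support generates a finite group. By Lemma 2.1, this inclusion is a quasi-isomorphism, and it remains one after any change of ring. The complex $C$ is finitely generated and free in each degree.

If $d$ is the lowest degree with $H_d(C)\ne0$, then $H_d(C)$ is finitely generated, and

$$H_d(C)\otimes R/\mathfrak m=H_d(C\otimes R/\mathfrak m).$$

By Nakayama's lemma, this is nonzero for some maximal ideal $\mathfrak m$. Therefore $d\ge g_R(n)$. The long exact sequence gives the first assertion of Theorem B.

### The range $2d\le n-1$

Since $\nu_a(n)\le n$ for $a\ge2$, we have $g_R(n)\ge\lceil n/2\rceil$. It remains to prove injectivity in degree $\lceil n/2\rceil-1$. By (L2), it suffices to lift all classes of degree $\lceil n/2\rceil$ in the filtration quotients.

By Hepworth's theorem [H2], $H_i(A_a)\to H_i(L_a)$ is surjective for $i\le\lceil a/2\rceil$. This deals with the first term $L_n$.

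The quotient indexed by $(Y,b)$ has no homology below degree

$$|Y|+b-1+\lceil(n-b)/2\rceil.$$

This is at least $\lceil n/2\rceil$, and equality forces $|Y|=b=1$. In the case of equality, the homology in that degree is

$$H_1(N_{\mathbf 1}(Y))\otimes H_{\lceil(n-1)/2\rceil}(L_{n-1}).$$

These classes lift by Lemma 2.2, Hepworth's theorem and (L1). ∎

## 6. Proof of Theorem A

Work over a field $k$, and put $\kappa_n=[n](1+Qq^{n-1})$.

### 6.1 The case $\kappa_n\neq0$

For $B_{n-1}\subset B_n$ and $\psi=\mathbf 1$, formula (3.1) gives $\operatorname{cor}\circ\operatorname{tr}=\kappa_n$. The minimal double coset representatives are

$$1,\qquad s_{n-1},\qquad s_{n-1}\cdots s_1s_0s_1\cdots s_{n-1}.$$

The last centralises $B_{n-1}$. The middle one has $I_\delta=B_{n-2}$, which it centralises. So (3.2) gives

$$\operatorname{tr}\circ\operatorname{cor}=1+q\kappa_{n-1}+Qq^{2n-2}=\kappa_n.$$

This proves part (1).

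### 6.2 A lifting lemma

**Lemma 6.1.** *Suppose that $W_S$ is finite with central longest element $w_0$, and let $J=S\setminus\{s\}$ for some $s\in S$. Then*

$$\operatorname{cor}^S_J(\operatorname{im}e_J)\subseteq\operatorname{im}e_S.$$

*Proof.* Take $\psi=\mathbf 1$, and write $\mathcal H=\mathcal H_S$ and $K=K^S$. The element $c=T_{w_0}$ is central in $\mathcal H$. Put $\chi=\mathbf 1(c)$ and $v=1\otimes1\in M_J\subseteq K_1$. Then $(c-\chi)v$ is a cycle on which $\mathcal H_J$ acts through $\mathbf 1$. It defines an $\mathcal H_J$-linear chain map $f:\Sigma\mathbf 1\to K$, where $\Sigma$ raises degrees by one.

We first identify $f$. Let $\mathcal H'$ be the $\mathcal H_J$-sub-bimodule spanned by the $T_w$ with $w\notin w_0W_J$. Its images in the modules $M_I$ form a subcomplex $K'\subseteq K$. The image of $M_I$ in $K/K'$ has a basis indexed by the cosets $wW_I\subseteq w_0W_J$. In particular, it vanishes unless $I\subseteq J$.

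The $T_w$ with $w\in w_0W_J$ span $c\mathcal H_J$. Multiplication by $c$ is thus a bimodule isomorphism $\mathcal H_J\to\mathcal H/\mathcal H'$. We obtain an $\mathcal H_J$-linear map

$$\rho:K\to K/K'\cong\Sigma K^J,\qquad\rho(v)=0,\quad\rho(cv)=1.$$

By Lemma 2.1, both complexes have one-dimensional homology in their top degree. The generating cycle of $K$ involves $T_{w_0}$, so $\rho$ is a quasi-isomorphism. Moreover, $\rho f$ is the suspension of the inclusion $\mathbf 1\subseteq K^J$. Under $K\simeq\Sigma^{|S|}\varepsilon$, the map $f$ therefore induces a nonzero multiple of $e_J$ on homology over $\mathcal H_J$.

Let $P\to\mathbf 1$ be a free resolution by right $\mathcal H$-modules. Let $a\otimes1\in P\otimes_{\mathcal H_J}\mathbf 1$ be a cycle with class $\alpha$. We have shown that

$$a\otimes(c-\chi)v\in P\otimes_{\mathcal H}K$$

represents a nonzero multiple of $\operatorname{cor}^S_J(e_J\alpha)$.

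Multiplication by $c-\chi$ on $P$ lifts the zero map of $\mathbf 1$. So it equals $d\eta+\eta d$ for some $\mathcal H$-linear homotopy $\eta$. Since $da\otimes v=0$, the boundary of $\eta a\otimes v$ is

$$a\otimes(c-\chi)v\ \pm\ \eta a\otimes1.$$

Our cycle is thus homologous to one in $P\otimes_{\mathcal H}K_0$. Its class lies in the image of $e_S$. ∎

### 6.3 The case $\kappa_n=0$

Write $n=\ell m+r$ with $0\le r<\ell$. Then either $r=0$, or $r>0$ and $1+Qq^{r-1}=0$. We postpone the case $q=1$, $r>0$ to §6.4. In all other cases, $\kappa_a\ne0$ for $0<a<r$.

For $0\le i\le m$, put

$$b_i=r+\ell i,\qquad\Theta_i=H_{h(b_i)}(B_{b_i};\varepsilon).$$

Products below are taken using the parabolic subsets $B_{a+b}\setminus\{s_a\}\cong B_a\sqcup A_b$.

**Lemma 6.2.** *There is a class $\beta\in\Theta_0$ such that each $\Theta_i$ is spanned by $\beta\varphi^i$, and $\beta\varphi^i\in\operatorname{im}e_{B_{b_i}}$. If $r>0$, then $\beta\varphi^i\ne0$.*

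*Proof.* Put $b=b_i$.

*Upper bound.* The filtration quotients of $C_\varepsilon(B_b)$ are $N_\varepsilon(B_a)\otimes C_\varepsilon(A_{b-a})$, for $0\le a\le b$. By Section 4, such a quotient is acyclic unless $b-a\equiv0,1\pmod\ell$. In that case its lowest homology is one-dimensional, in degree $b-\nu_\ell(b-a)$.

The function $\nu_\ell$ is strictly increasing on the integers congruent to $0$ or $1$. So at most one quotient contributes in degree $h(b)$, and $\dim\Theta_i\le1$. If $r=0$, only the first term $C_\varepsilon(A_b)$ contributes. Then $\Theta_i$ is spanned by the image of $\varphi^i$, and we take $\beta=1$.

*Construction of $\beta$ for $r>0$.* Use (3.3) with $\psi=\mathbf 1$. Its bottom row, a form of Salvetti's complex [Sa], has a basis $\langle I\rangle$ with

$$d^1\langle I\rangle=\sum_{s\in I}\pm\operatorname{ind}(I,I\setminus s)\,\langle I\setminus s\rangle.$$

Here $\operatorname{ind}(I,I')$ is the scalar in (3.1), so that $\pi_I=\operatorname{ind}(I,I')\pi_{I'}$.

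For every $I\subsetneq B_r$ we have $\pi_I\ne0$, because $r<\ell$ and $\kappa_a\neq0$ for $0<a<r$. Hence

$$\sum_{s\in B_r}\pm\,\pi_{B_r\setminus s}^{-1}\langle B_r\setminus s\rangle,$$

with the signs of the simplicial boundary, is a $d^1$-cycle. It supports no higher differential, since the proper parabolic subalgebras have no homology in positive degrees. It is therefore the leading term of a class $\beta\in H_{r-1}(B_r;\varepsilon)=\Theta_0$.

*Nonvanishing for $r>0$.* The class $\beta\varphi^i$ is a product over $B_r$ and $i$ copies of $A_\ell$. Delete the last generator from each of these blocks, and let $I$ be the union of what remains. The complement of $I$ in $B_b$ is

$$\{s_{r-1+a\ell}:0\le a\le i\}\cup\{s_{r+a\ell}:0\le a<i\}.$$

By the formulas for the leading terms of $\beta$ and $\varphi$, the coefficient of $\langle I\rangle$ in the leading term of $\beta\varphi^i$ is nonzero.

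Adding $s_{r-1}$ to $I$ enlarges $B_{r-1}$ to $B_r$, with index $\kappa_r=0$. Adding any other missing generator enlarges a copy of $A_{\ell-1}$ to $A_\ell$, with index $[\ell]=0$. Thus $\langle I\rangle$ has coefficient zero in every $d^1$-boundary. So the edge map detects $\beta\varphi^i$, which is therefore a basis of $\Theta_i$.

*Image of $e$.* We have $\beta\in\operatorname{im}e_{B_r}$, by Lemma 2.2 if $r>0$ and trivially if $r=0$. Also $\varphi\in\operatorname{im}e_{A_\ell}$, by (4.2). The longest element is central in type $B$. Now induct on $i$, applying Lemma 6.1 to $S=B_{b_i}$ and $J=B_{b_{i-1}}\sqcup A_\ell$. ∎

Apart from acyclic quotients, the filtration of $\mathrm{Rel}_n$ has quotients

$$P_i\simeq N_{\mathbf 1}(B_{b_i})\otimes L_{\ell(m-i)},\qquad i=0,\dots,m,$$

in this order. By (5.2), $P_i$ has no homology below degree

$$d_i=2n-\nu_\ell(n)-\nu_p(m-i)\ \ge\ g(n).$$

In that degree,

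$$H_{d_i}(P_i)=\Theta_i\otimes H_{g(\ell(m-i))}(L_{\ell(m-i)}). \tag{6.1}$$

All these classes lift, by Lemma 6.2, the injectivity in Theorem C, and (L1). By (L2), $H_{g(n)}(B_n)\to H_{g(n)}(\mathrm{Rel}_n)$ is surjective. Thus $\mathrm{st}_{n,d}$ is bijective for all $d<g(n)$, and its cokernel in degree $g(n)$ is $H_{g(n)}(\mathrm{Rel}_n)$. It remains to show that this group is nonzero.

If $r=0$, the assignments $T_{s_0}\mapsto Q$ and $T_{s_j}\mapsto T_{s_j}$ for $j\ge1$ define a retraction $\mathcal H_{B_n}\to\mathcal H_{A_n}$. It is compatible with $\mathbf 1$ and with stabilisation. Hence $L_n$ is a retract of $\mathrm{Rel}_n$, and Theorem C applies.

If $r>0$, let $i$ be largest with $d_i=g(n)$. Such an $i$ exists because $d_0=g(n)$. By (6.1), Lemma 6.2 and Theorem C, $H_{g(n)}(P_i)\ne0$. Write $P_i=F'/F$ for consecutive stages $F\subseteq F'$.

For $i'>i$ we have $d_{i'}\ge g(n)+1$, so every class of degree $g(n)+1$ in $P_{i'}$ lifts. By (L2), the map

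$$H_{g(n)+1}(\mathrm{Rel}_n/F)\to H_{g(n)+1}(\mathrm{Rel}_n/F')$$

is surjective. Hence $H_{g(n)}(P_i)$ injects into $H_{g(n)}(\mathrm{Rel}_n/F)$. The latter is a quotient of $H_{g(n)}(\mathrm{Rel}_n)$, because $H_{g(n)-1}(F)=0$. So $H_{g(n)}(\mathrm{Rel}_n)\ne0$.

### 6.4 The case $q=1$ and $r>0$

Here $Q=-1$, and

$$\mathcal H_{B_n}=\mathcal H_{B_1}^{\otimes n}\rtimes\mathfrak S_n,\qquad\mathcal H_{B_1}\cong k[t]/(t^2).$$

The graded vector space $V=H_*(B_1)$ has one basis element $v_j$ in each degree $j\ge0$. Let $V_+$ be its positive-degree part.

Tensor the $n$-th tensor power of the minimal resolution of $k$ over $k[t]/(t^2)$ with a free resolution of $k$ over $k\mathfrak S_n$. This gives the usual wreath product formula, graded by total degree:

$$H_*(B_n)=H_*(\mathfrak S_n;V^{\otimes n})=\bigoplus_{b=0}^nH_*(\mathfrak S_b;V_+^{\otimes b})\otimes H_*(\mathfrak S_{n-b};k).$$

Stabilisation acts on the last factor, so it is injective by Theorem C. It is surjective below degree $g(n)$ by Theorem B.

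The element $v_1\otimes v_2^{\otimes(r-1)}$ has degree $2r-1$ and is nonzero in the coinvariants of $V_+^{\otimes r}$. By Theorem C, the cokernel of stabilisation on the summand $b=r$ is therefore nonzero in degree $2r-1+g(\ell m)=g(n)$.

This completes the proof of Theorem A. ∎
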